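\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\OP}{\mathcal{OP}}
\newcommand{\ECI}{\mathrm{ECI}}
\newcommand{\SECI}{\mathrm{SECI}}
\newcommand{\Frobq}{\mathrm{Frob}_q}
\newcommand{\Hilbq}{\mathrm{Hilb}_q}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\dinv}{\mathrm{dinv}}
\newcommand{\stat}{\mathrm{stat}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\rw}{\mathrm{rw}}
\newcommand{\iDes}{\mathrm{iDes}}

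\begin{document}

\title{Orbit sums, standard monomials, and Griffin's Frobenius formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griffin's rings $R_{n,\la,s}$ include the Garsia-Procesi modules and the generalized coinvariant algebras. We give a short, self-contained proof of his theorem describing their ungraded module structure, their staircase monomial basis, and their graded Frobenius characteristic in terms of inversions and diagonal inversions. The main step is a basis for the invariants of each Young subgroup, consisting of orbit sums of standard monomials. These sums are independent because of their leading terms, and they span by a count of orbits. This gives the coefficients of the Frobenius characteristic directly, without a skewing recursion or the symmetry of LLT polynomials.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of Griffin \cite{Griffin}, which determines the graded $S_n$-module structure of a family of quotients of $\bQ[\bx_n]=\bQ[x_1,\dots,x_n]$. This family contains two well-studied generalizations of the coinvariant algebra.
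\begin{itemize}
\item The \emph{generalized coinvariant algebra} $R_{n,k}$ of Haglund, Rhoades, and Shimozono \cite{HRS} is a graded version of the permutation module on ordered set partitions of $[n]=\{1,\dots,n\}$ with $k$ blocks. Up to a twist, its graded character is the $t=0$ case of the symmetric function in the Delta Conjecture.
\item The \emph{Garsia-Procesi module} $R_\la$, for $\la\vdash n$, is the cohomology ring of a Springer fiber. It is a graded version of the permutation module on tabloids of shape $\la$, and its graded character is a modified Hall-Littlewood function \cite{GP}.
\end{itemize}

Fix $s\geq 1$, and let $\la=(\la_1\geq\dots\geq\la_s\geq 0)$ be a partition with conjugate $\la'$. For $r\geq 0$, put
\[
p_r(\la)=\sum_{j>r}\la'_j=\sum_{a=1}^s\max(\la_a-r,0).
\]
For $S\subseteq[n]$, write $e_d(S)$ for the $d$th elementary symmetric polynomial in the variables indexed by $S$.

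\begin{definition}[\cite{Griffin}]\label{def:ideal}
Let $R_{n,\la,s}=\bQ[\bx_n]/I_{n,\la,s}$, where
\[
I_{n,\la,s}=\langle x_1^s,\dots,x_n^s\rangle+\langle e_d(S) : S\subseteq[n],\ d>|S|-p_{n-|S|}(\la)\rangle .
\]
\end{definition}

Griffin's number $p^n_m(\la)$ is our $p_{n-m}(\la)$. The ring $R_{n,k}$ is the case $\la=(1^k)$, $s=k$, and $R_\la$ is the case $|\la|=n$.

Let $\OP_{n,\la,s}$ be the set of sequences $(B_1|\cdots|B_s)$ of disjoint, possibly empty sets with union $[n]$ such that $|B_a|\geq\la_a$ for all $a$. If $|\la|=k\leq n$, an \emph{$(n,\la,s)$-staircase} is a shuffle of the sequences $(0,1,\dots,\la'_j-1)$, for $1\leq j\leq\la_1$, together with $n-k$ extra copies of $s-1$. Let $\cC_{n,\la,s}$ be the set of nonnegative integer vectors that are entrywise at most some staircase. The point set $X_{n,\la,s}$ below is defined in Section~\ref{sec:ungraded}, and the fillings and statistics are defined in Section~\ref{sec:stats}.

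\begin{theorem}[Griffin]\label{thm:main}
Let $\la$ be a partition with at most $s$ parts and $|\la|\leq n$.
\begin{enumerate}
\item[(a)] We have $I_{n,\la,s}=\gr I(X_{n,\la,s})$, and $R_{n,\la,s}\cong\bQ\OP_{n,\la,s}$ as $S_n$-modules.
\item[(b)] The monomials $\bx^c$ with $c\in\cC_{n,\la,s}$ form a basis of $R_{n,\la,s}$.
\item[(c)] If $\stat$ is either $\inv$ or $\dinv$, then
\[
\Frobq(R_{n,\la,s})=\sum_{\varphi\in\ECI_{n,\la,s}}q^{\stat(\varphi)}\by^\varphi
=\sum_{\varphi\in\SECI_{n,\la,s}}q^{\stat(\varphi)}F_{n,\iDes(\rw(\varphi))}(\by).
\]
In particular, $\Hilbq(R_{n,\la,s})=\sum_{\varphi\in\SECI_{n,\la,s}}q^{\stat(\varphi)}$.
\end{enumerate}
\end{theorem}

The proof of (c) in \cite{Griffin} follows the strategy of \cite{GP,HRS}. It derives a recursion for the skewing operators $e_j^\perp$ on the algebraic side, by filtering the antisymmetric part of the ring and using further lemmas from \cite{GP}. It then shows that the sum over fillings is symmetric, using the symmetry of LLT polynomials \cite{HHL,LLT}, and checks that this sum obeys the same recursion.

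Later work has built on the theorem. Yu \cite{Yu} constructed a Gr\"obner basis and used (b) to conclude that the staircase monomials are the standard monomials for the graded reverse lexicographic order. Griffin, Levinson, and Woo \cite{GLW} realized $R_{n,\la,s}$ as a cohomology ring, and Griffin \cite{GriffinHL} used (c), together with affine pavings, to obtain a Hall-Littlewood expansion. Carlsson and Chou \cite{CC}, Hanada \cite{Hanada}, and Chou and Hanada \cite{CH} found descent bases of $R_\la$ and $R_{n,\la,s}$, and obtained other character formulas by antisymmetrizing over Young subgroups.

We symmetrize instead, which makes leading terms available. The proof has three steps.
\begin{itemize}
\item We show that the standard monomials of $I_{n,\la,s}$ are indexed by recursively defined \emph{codes}. This gives (a) and (b).
\item We match fillings with codes that are weakly decreasing on blocks. One bijection handles both $\inv$ and $\dinv$.
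\item If a code $c$ is weakly decreasing on the blocks of a composition $\gamma$, then the $S_\gamma$-orbit sum of $\bx^c$ has the standard monomial $\bx^c$ as its leading term. These orbit sums are therefore independent in $R_{n,\la,s}$. By (a), there are enough of them to form a basis of the $S_\gamma$-invariants, and (c) follows.
\end{itemize}

The first step is a condensed form of the argument of Garsia and Procesi \cite{GP}, as extended in \cite[Section~3]{Griffin}; keeping track of leading monomials lets us omit the lattice path argument used there. The bijection in the second step is Griffin's \cite[Section~5.2]{Griffin}, which grew out of the codes in \cite{Gillespie,RW,RYZ}. We give a single, shorter verification for both statistics. The third step replaces the skewing and LLT arguments entirely, and we know of no earlier use of it for these rings. Its idea of comparing with the ungraded module, one Young subgroup at a time, appears for antisymmetrizers in \cite{Griffin,Hanada}. Our proof assumes only the textbook facts recalled in Section~\ref{sec:background}.

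Section~\ref{sec:ungraded} proves (a) and (b), and Section~\ref{sec:stats} proves (c). Section~\ref{sec:rank} recovers the application to rank varieties, and Section~\ref{sec:final} contains closing remarks.

\section{Background}\label{sec:background}

\subsection{Partitions and compositions}

All partitions have at most $s$ parts and are padded with zeros to length $s$. For $0\leq i<s$, the \emph{reduction} $\la^{(i)}$ is obtained by replacing $\la_{i+1}$ with $\max(\la_{i+1}-1,0)$ and sorting. Thus $\la^{(i)}=\la$ when $\la_{i+1}=0$.

A \emph{composition} $\gamma=(\gamma_1,\dots,\gamma_m)$ of $n$ may have parts equal to zero. It cuts $[n]$ into consecutive \emph{blocks} of sizes $\gamma_1,\dots,\gamma_m$, and the Young subgroup $S_\gamma$ consists of the permutations preserving each block. If $\rev(\gamma)=(\gamma_m,\dots,\gamma_1)$, then $S_\gamma$ and $S_{\rev(\gamma)}$ are conjugate in $S_n$. For a vector $c$, we write $|c|$ for the sum of its entries.

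\subsection{Symmetric functions}

We write symmetric functions in the variables $\by=(y_1,y_2,\dots)$; see \cite{Macdonald} for background. Let $V=\bigoplus_dV_d$ be a graded $S_n$-module, with Hilbert series $\Hilbq(V)=\sum_dq^d\dim V_d$ and graded Frobenius characteristic $\Frobq(V)=\sum_dq^d\,\mathrm{Frob}(V_d)$. For every composition $\gamma$ of $n$, Frobenius reciprocity gives
\begin{equation}\label{eq:reciprocity}
[\by^\gamma]\,\Frobq(V)=\langle\Frobq(V),h_\gamma\rangle=\Hilbq(V^{S_\gamma}).
\end{equation}

The \emph{standardization} $\mathrm{std}(w)$ of a word $w$ of length $n$ in the positive integers is the permutation obtained by numbering its letters from smallest to largest, with equal letters numbered from left to right. For $\pi\in S_n$, let $\iDes(\pi)$ be the descent set of $\pi^{-1}$. Gessel's fundamental quasisymmetric function \cite{Gessel} is
\begin{equation}\label{eq:gessel}
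F_{n,\iDes(\pi)}(\by)=\sum_{w\,:\,\mathrm{std}(w)=\pi}y_{w_1}\cdots y_{w_n}.
\end{equation}

\subsection{Standard monomials}

We use the graded reverse lexicographic order, in which $\bx^c>\bx^b$ if $|c|>|b|$, or if $|c|=|b|$ and the last nonzero entry of $c-b$ is negative. A monomial is \emph{standard} for an ideal $I$ if it is not the leading monomial of a nonzero element of $I$. Divisors of standard monomials are standard, and the standard monomials form a basis of $\bQ[\bx_n]/I$ \cite[Chapter~5, \S3]{CLO}.

\begin{lemma}\label{lem:orbit}
If $c$ is weakly decreasing on each block of $\gamma$, then $\bx^c$ is the largest monomial in its $S_\gamma$-orbit.
\end{lemma}

\begin{proof}
Let $b\neq c$ lie in the orbit of $c$, and let $j$ be the last index with $b_j\neq c_j$. On the part of the block of $j$ that ends at $j$, the vectors $b$ and $c$ have the same multiset of entries, and $c_j$ is the least of them. Hence $c_j<b_j$.
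\end{proof}

\section{The module $R_{n,\la,s}$ and its monomial basis}\label{sec:ungraded}

For the purposes of induction we allow $n=0$ and, as in \cite{Yu}, we allow $|\la|>n$. In the latter case $I_{n,\la,s}$ contains $e_0([n])=1$. Put
\[
E_S(t)=\prod_{j\in S}(t+x_j)=\sum_de_d(S)\,t^{|S|-d}.
\]
The generators $e_d(S)$ in Definition~\ref{def:ideal} are the coefficients in $E_S(t)$ of the powers of $t$ below $t^{p_{n-|S|}(\la)}$. Thus
\begin{equation}\label{eq:divides}
E_S(t)\equiv0\pmod{t^{p_{n-|S|}(\la)}}\qquad\text{in }R_{n,\la,s}[t].
\end{equation}

\subsection{Point orbits and codes}

Choose distinct $\alpha_1,\dots,\alpha_s\in\bQ$. Let $X_{n,\la,s}$ be the set of points of $\{\alpha_1,\dots,\alpha_s\}^n$ in which each $\alpha_a$ occurs at least $\la_a$ times. Recording where each $\alpha_a$ occurs identifies $X_{n,\la,s}$ with $\OP_{n,\la,s}$ as an $S_n$-set.

Let $I(X_{n,\la,s})$ be the vanishing ideal of this set, and let $\gr I(X_{n,\la,s})$ be the ideal generated by the top-degree components of its elements. Every function on a finite set is polynomial. Filtering the functions on $X_{n,\la,s}$ by degree and applying Maschke's theorem gives the usual isomorphism of $S_n$-modules
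\begin{equation}\label{eq:harmonics}
\bQ[\bx_n]/\gr I(X_{n,\la,s})\cong\bQ X_{n,\la,s}\cong\bQ\OP_{n,\la,s}.
\end{equation}

\begin{definition}
A vector $c\in\{0,\dots,s-1\}^n$ is a \emph{code} for $\la$ if applying the reductions indexed by $c_n,c_{n-1},\dots,c_1$, in this order, takes $\la$ to the empty partition. Let $\cK_{n,\la,s}$ be the set of codes.
\end{definition}

\begin{theorem}\label{thm:standard}
We have $I_{n,\la,s}=\gr I(X_{n,\la,s})$, and the standard monomials of this ideal are the $\bx^c$ with $c\in\cK_{n,\la,s}$.
\end{theorem}

We prove this by bounding $\dim R_{n,\la,s}$ from both sides. The lower bound is the division argument of \cite[Proposition~3.1]{GP} and \cite[Section~3.1]{Griffin}.

\begin{lemma}\label{lem:lower}
We have $I_{n,\la,s}\subseteq\gr I(X_{n,\la,s})$.
\end{lemma}

\begin{proof}
The polynomial $\prod_a(x_j-\alpha_a)$ vanishes on $X_{n,\la,s}$ and has top component $x_j^s$.

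Now let $S\subseteq[n]$, $r=n-|S|$, and $p=p_r(\la)$. The polynomial
\[
G(t)=\prod_{a=1}^s(t+\alpha_a)^{\max(\la_a-r,0)}\in\bQ[t]
\]
is monic of degree $p$. At a point of $X_{n,\la,s}$, at least $\la_a-r$ of the coordinates indexed by $S$ equal $\alpha_a$, so $G(t)$ divides the value of $E_S(t)$. Therefore the coefficients of the remainder of $E_S(t)$ on division by $G(t)$ vanish on $X_{n,\la,s}$. For $0\leq|S|-d<p$, the coefficient of $t^{|S|-d}$ in this remainder is $e_d(S)$ plus a rational linear combination of the $e_{d'}(S)$ with $|S|-d'\geq p$. All such $d'$ are less than $d$, so $e_d(S)\in\gr I(X_{n,\la,s})$.
\end{proof}

\subsection{Leading monomials}

The upper bound comes from the following form of the straightening step in \cite{GP} and \cite[Section~3.3]{Griffin}.

\begin{lemma}\label{lem:straighten}
For $n\geq1$ and $0\leq i<s$, we have $x_n^i\,I_{n-1,\la^{(i)},s}\subseteq I_{n,\la,s}+\langle x_n^{i+1}\rangle$.
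\end{lemma}

\begin{proof}
It suffices to check the generators, and the $x_j^s$ already lie in $I_{n,\la,s}$. Let $S\subseteq[n-1]$, $r=n-1-|S|$, $p=p_r(\la)$, and $R=R_{n,\la,s}$. We must show that the coefficients in $x_n^iE_S(t)$ of the powers of $t$ below $t^{p_r(\la^{(i)})}$ lie in $x_n^{i+1}R$. Applying \eqref{eq:divides} to $S\cup\{n\}$ and to $S$ gives, in $R[t]$,
\begin{equation}\label{eq:two}
tE_S\equiv-x_nE_S\pmod{t^p},\qquad E_S\equiv0\pmod{t^{\,p-\la'_{r+1}}}.
\end{equation}

If $\la_{i+1}>r$, then $p_r(\la^{(i)})=p-1$. By the first congruence, the coefficients of $t^0,\dots,t^{p-2}$ in $E_S$ lie in $x_nR$. Multiplying by $x_n^i$ finishes this case.

If $\la_{i+1}\leq r$, then $p_r(\la^{(i)})=p$ and $\la'_{r+1}\leq i$. Using the first congruence $i$ times and then the second, we get $(-x_n)^iE_S\equiv t^iE_S\equiv0\pmod{t^p}$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $\bx^c$ is standard for $I_{n,\la,s}$, then $c\in\cK_{n,\la,s}$.
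\end{lemma}

\begin{proof}
Suppose that $c$ is not a code. We show by induction on $n$ that $\bx^c$ is a leading monomial of the ideal. If $n=0$, then $\la$ is nonempty and the ideal contains $1$. Let $n\geq1$ and $i=c_n$. If $i\geq s$, then $\bx^c\in I_{n,\la,s}$.

Otherwise $(c_1,\dots,c_{n-1})$ is not a code for $\la^{(i)}$, so $x_1^{c_1}\cdots x_{n-1}^{c_{n-1}}$ is the leading monomial of some $f\in I_{n-1,\la^{(i)},s}$. By Lemma~\ref{lem:straighten}, the ideal $I_{n,\la,s}$ contains an element $x_n^if+x_n^{i+1}g$. Both ideals are homogeneous, so we may take $f$ and this element to be homogeneous. Among monomials of equal degree, a higher power of $x_n$ gives a smaller monomial. Hence this element has leading monomial $\bx^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
The points of $X_{n,\la,s}$ with last coordinate $\alpha_{i+1}$ are in bijection with $X_{n-1,\la^{(i)},s}$: delete that coordinate and rename the $\alpha_a$ to account for sorting. Likewise, the codes with last entry $i$ are in bijection with $\cK_{n-1,\la^{(i)},s}$. When $n=0$, both sets have one element if $\la$ is empty and none otherwise. So $|\cK_{n,\la,s}|=|X_{n,\la,s}|$ by induction. Now \eqref{eq:harmonics} and Lemmas~\ref{lem:lower} and~\ref{lem:upper} give
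\[
|X_{n,\la,s}|=\dim\bQ[\bx_n]/\gr I(X_{n,\la,s})\leq\dim R_{n,\la,s}\leq|\cK_{n,\la,s}|=|X_{n,\la,s}|.
\]
Both inequalities are therefore equalities, and these are the two assertions.
\end{proof}

\subsection{Codes and staircases}

\begin{lemma}\label{lem:staircase}
If $|\la|\leq n$, then $\cK_{n,\la,s}=\cC_{n,\la,s}$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Note that if $j=\la_{i+1}>0$, then the conjugate of $\la^{(i)}$ is $\la'$ with $\la'_j$ lowered by one. Moreover $\la'_j\geq i+1$, with equality whenever $i+1$ is a part of $\la'$.

Let $c$ be a code and $i=c_n$. Then $(c_1,\dots,c_{n-1})$ is a code for $\la^{(i)}$, so $|\la^{(i)}|\leq n-1$, and by induction this code lies below an $(n-1,\la^{(i)},s)$-staircase. Append $\la'_j-1$ to that staircase if $j=\la_{i+1}>0$, and append $s-1$ if $\la_{i+1}=0$. The result is an $(n,\la,s)$-staircase lying above $c$.

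For the converse, Theorem~\ref{thm:standard} shows that lowering entries of a code gives a code, because divisors of standard monomials are standard. So it suffices to show that each staircase is a code. By induction, it is enough that deleting its last entry $i$ leaves an $(n-1,\la^{(i)},s)$-staircase. If that entry ends one of the sequences $(0,\dots,\la'_h-1)$, then $i+1$ is a part of $\la'$, and the claim follows from the note above. Otherwise the entry is an extra copy of $s-1$. If $\la_s=0$, then $\la^{(s-1)}=\la$ and the claim is clear. If $\la_s>0$, then $(0,\dots,\la'_1-1)$ also ends in $s-1$. Exchanging the roles of these two equal entries returns us to the first case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Part (a) follows from Theorem~\ref{thm:standard} and \eqref{eq:harmonics}. Part (b) follows from Theorem~\ref{thm:standard} and Lemma~\ref{lem:staircase}.
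\end{proof}

\section{Inversion statistics and Young subgroup invariants}\label{sec:stats}

Throughout this section we fix $n$, $\la$, and $s$ with $|\la|\leq n$.

\subsection{Fillings and their statistics}

A \emph{position} is a pair of integers $(a,j)$ with $1\leq a\leq s$ and $j\leq\la_a$. It lies in column $a$ and row $j$, and row numbers increase upward. The positions with $j\geq1$ form the \emph{diagram}, which has shape $\la'$. The infinitely many others form the \emph{basement}.

An \emph{extended column-increasing filling} $\varphi$ gives each position $u$ a label $\varphi_u\in\{1,2,\dots\}\cup\{\infty\}$, subject to two conditions. The labels weakly increase down each column, and exactly $n$ labels are finite, including all those in the diagram. Positions with finite labels are \emph{occupied}; they are the cells of the filling in \cite{Griffin}. Let $\ECI_{n,\la,s}$ be the set of these fillings, and let $\SECI_{n,\la,s}$ be the subset in which the finite labels are $1,\dots,n$. A filling has \emph{content} $\gamma$ if each label $i$ occurs $\gamma_i$ times, and then we put $\by^\varphi=\by^\gamma$. Write $\ECI_{n,\la,s}(\gamma)$ for the set of fillings of content $\gamma$.

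The \emph{reading order} lists the positions row by row from the top, each row from left to right. The word $\rw(\varphi)$ lists the finite labels in this order. The \emph{inversion reading order} lists the diagram in reading order, followed by the basement column by column from the left, each column from the top down.

A position $(a,j)$ \emph{attacks} a position $(b,h)$ if $j=h$ and $a<b$, or if $j=h+1$ and $a>b$.

\begin{definition}[{\cite[Section~5.1]{Griffin}}]
The statistic $\dinv(\varphi)$ counts the pairs $(u,v)$ such that $u$ attacks $v$ and $\varphi_u>\varphi_v$. The statistic $\inv(\varphi)$ counts the following:
\begin{itemize}
\item[(I1)] pairs $(u,v)$ in the diagram such that $u$ attacks $v$ and $\varphi_u>\varphi_v$;
\item[(I2)] pairs $(u,v)$ with $u=(a,1)$ in the diagram, $v$ in the basement of a column $b<a$, and $\varphi_u>\varphi_v$;
\item[(I3)] pairs $(a,v)$ with $v$ an occupied basement position in a column $b$, and $1\leq a<b$.
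\end{itemize}
\end{definition}

Griffin's two types of diagonal inversions, (D1) and (D2), are the cases $\varphi_u<\infty$ and $\varphi_u=\infty$. Both statistics are instances of one construction.

\begin{definition}
A total order $\prec$ on positions is \emph{admissible} if $(a,j)\prec(b,h)$ whenever $j>h$ and either $a=b$ or $j\geq1$. For such an order, let $\stat_\prec(\varphi)$ be the number of pairs $(a,v)$ such that column $a$ contains a position $u\prec v$ with $\varphi_u>\varphi_v$.
\end{definition}

\begin{lemma}\label{lem:orders}
The reading order and the inversion reading order are admissible, and their statistics are $\dinv$ and $\inv$, respectively.
\end{lemma}

\begin{proof}
Admissibility is immediate. Only occupied positions $v=(b,h)$ contribute to $\stat_\prec$, and the pair $(b,v)$ never does. Fix such a $v$ and a column $a\neq b$.

In reading order, column $a$ has a position preceding $v$ exactly when it has a position $u$ attacking $v$, and $u$ is then the lowest one preceding $v$. Since labels weakly increase downward, $(a,v)$ is counted exactly when $u$ exists and $\varphi_u>\varphi_v$. This gives $\dinv$.

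In inversion reading order, the same argument gives (I1) when $h\geq1$. Suppose that $h\leq0$. If $a<b$, then all of column $a$ precedes $v$, including labels $\infty$, which gives (I3). If $a>b$, then only the diagram positions of column $a$ precede $v$. The lowest of these, if there are any, is $(a,1)$, which gives (I2).
\end{proof}

\subsection{From fillings to codes}

Fix an admissible order $\prec$. Let $\cK_{n,\la,s}(\gamma)$ be the set of codes that are weakly decreasing on each block of $\gamma$.

\begin{theorem}\label{thm:bijection}
For each composition $\gamma$ of $n$, there is a bijection
\[
\ECI_{n,\la,s}(\gamma)\to\cK_{n,\la,s}(\rev(\gamma)),\qquad\varphi\mapsto c,
\]
such that $\stat_\prec(\varphi)=|c|$.
\end{theorem}

We build a filling one position at a time, starting with every position vacant. At each stage, the \emph{front} consists of the highest vacant position in each of the $s$ columns. A \emph{move} fills a position $u$ of the front, and its \emph{rank} is the number of positions of that front which precede $u$. There is exactly one available move of each rank $0,\dots,s-1$. So sequences of moves $u_1,\dots,u_n$ correspond bijectively to their rank sequences $(r_1,\dots,r_n)\in\{0,\dots,s-1\}^n$.

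\begin{lemma}\label{lem:moves}
Let $u_1,\dots,u_n$ be a sequence of moves with ranks $r_1,\dots,r_n$.
\begin{enumerate}
\item[(i)] The moves fill the whole diagram if and only if $(r_n,\dots,r_1)\in\cK_{n,\la,s}$.
\item[(ii)] We have $u_t\prec u_{t+1}$ if and only if $r_t\leq r_{t+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A column whose front position is in row $j$ has $\max(j,0)$ vacant diagram positions. By admissibility, listing the front in the order $\prec$ lists these numbers in weakly decreasing order, say as the partition $\mu$. A move of rank $i$ therefore changes $\mu$ to $\mu^{(i)}$. Initially $\mu=\la$, and the diagram is full exactly when $\mu$ is empty.

(ii) Move $t$ changes the front only by replacing $u_t$ with the position below it, which comes after $u_t$. So exactly $r_t$ positions of the new front precede $u_t$, namely those of ranks $0,\dots,r_t-1$. Hence $u_{t+1}\prec u_t$ if and only if $r_{t+1}<r_t$.
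\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bijection}]
Given $\varphi$ of content $\gamma$, list its occupied positions $u_1,\dots,u_n$ by increasing label, breaking ties by $\prec$. Each column is listed from the top down, so this is a sequence of moves. It fills the diagram, and $u_t\prec u_{t+1}$ whenever $t$ and $t+1$ lie in the same block of $\gamma$. Conversely, a sequence of moves with these two properties comes from exactly one filling of content $\gamma$, obtained by labeling $u_t$ with $i$ when $t$ is in the $i$th block. By Lemma~\ref{lem:moves}, the map $\varphi\mapsto c=(r_n,\dots,r_1)$ is a bijection onto $\cK_{n,\la,s}(\rev(\gamma))$.

By the tie-breaking rule, a position $u\prec u_t$ has $\varphi_u>\varphi_{u_t}$ exactly when it is still vacant at move $t$. A column contains such a position exactly when its front position precedes $u_t$. So $r_t$ of the pairs $(a,u_t)$ are counted by $\stat_\prec(\varphi)$, and $\stat_\prec(\varphi)=r_1+\dots+r_n$.
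\end{proof}

\begin{example}
Let $n=4$, $\la=(2,1,0)$, and $s=3$. Put the label $1$ in positions $(1,2)$, $(2,1)$, $(3,0)$ and the label $2$ in position $(1,1)$, so that $\gamma=(3,1)$. For either of the two orders, the moves occur as just listed and have ranks $0,1,2,0$. The code $(0,2,1,0)$ is weakly decreasing on the blocks of $(1,3)$, and $\inv=\dinv=3$.
\end{example}

\subsection{A basis of invariants and the Frobenius formula}

Let $m_c^\gamma\in\bQ[\bx_n]$ be the sum of the distinct monomials in the $S_\gamma$-orbit of $\bx^c$.

\begin{theorem}\label{thm:invariants}
For each composition $\gamma$ of $n$, the orbit sums $m^\gamma_c$ with $c\in\cK_{n,\la,s}(\gamma)$ form a homogeneous basis of $(R_{n,\la,s})^{S_\gamma}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:orbit}, the leading monomial of $m_c^\gamma$ is $\bx^c$. These monomials are distinct, and they are standard by Theorem~\ref{thm:standard}. A nontrivial linear combination of the $m_c^\gamma$ thus has a standard leading monomial, and so does not lie in $I_{n,\la,s}$. This proves independence.

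It remains to count. Let $\delta=\rev(\gamma)$. Since $S_\gamma$ is conjugate to $S_\delta$, Theorem~\ref{thm:main}(a) shows that $\dim(R_{n,\la,s})^{S_\gamma}$ is the number of $S_\delta$-orbits on $\OP_{n,\la,s}$. The orbit of $(B_1|\cdots|B_s)$ is specified by the numbers $N_{a,i}$ of elements of $B_a$ in the $i$th block of $\delta$. These are arbitrary nonnegative integers with
\[
\sum_aN_{a,i}=\delta_i\qquad\text{and}\qquad\sum_iN_{a,i}\geq\la_a.
\]
The same arrays specify the fillings of content $\delta$, with $N_{a,i}$ the number of labels $i$ in column $a$. By Theorem~\ref{thm:bijection}, the dimension is $|\ECI_{n,\la,s}(\delta)|=|\cK_{n,\la,s}(\gamma)|$, as required.
\end{proof}

\begin{example}
For $n=3$, $\la=(1,1)$, and $s=2$, the codes are $000$, $100$, $010$, $001$, $101$, $011$. The $S_{(2,1)}$-invariants have basis $1$, $x_1+x_2$, $x_3$, $(x_1+x_2)x_3$. So the coefficient of $y_1^2y_2$ in $\Frobq(R_{3,(1,1),2})$ is $1+2q+q^2$.
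\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $\prec$ be admissible and let $\gamma$ be a composition of $n$. Equation~\eqref{eq:reciprocity}, the conjugacy of $S_\gamma$ and $S_{\rev(\gamma)}$, and Theorems~\ref{thm:invariants} and~\ref{thm:bijection} give
\[
[\by^\gamma]\,\Frobq(R_{n,\la,s})
=\Hilbq\bigl((R_{n,\la,s})^{S_{\rev(\gamma)}}\bigr)
=\sum_{c\in\cK_{n,\la,s}(\rev(\gamma))}q^{|c|}
=\sum_{\varphi\in\ECI_{n,\la,s}(\gamma)}q^{\stat_\prec(\varphi)}.
\]
By Lemma~\ref{lem:orders}, this proves the monomial expansion for both $\inv$ and $\dinv$. The case $\gamma=(1^n)$ is the Hilbert series.

The column condition and both statistics depend only on which positions are occupied and on the comparisons $\varphi_u>\varphi_v$ with $u$ before $v$ in reading order. Standardizing $\rw(\varphi)$ preserves all of these. So the fillings that standardize to a given $\tau\in\SECI_{n,\la,s}$ have the same statistics as $\tau$, and they correspond bijectively to the words $w$ with $\mathrm{std}(w)=\rw(\tau)$. The quasisymmetric expansion now follows from \eqref{eq:gessel}.
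\end{proof}

\section{Application to rank varieties}\label{sec:rank}

Let $R_{n,\la}$ be the quotient of $\bQ[\bx_n]$ by the generators $e_d(S)$ of Definition~\ref{def:ideal} alone. Using equations of Weyman \cite{Weyman}, Griffin identified $R_{n,\la}$ with the coordinate ring of the scheme-theoretic intersection of an Eisenbud-Saltman rank variety \cite{ES} with the diagonal matrices. His formulas for this ring follow from Theorem~\ref{thm:main} by the limiting argument of \cite[Section~6]{Griffin}, which we include for completeness.

Define $\cC_{n,\la}$ in the same way as $\cC_{n,\la,s}$, with $\infty$ in place of the extra copies of $s-1$. Appending an unoccupied column to a filling does not change $\inv$. Let $\ECI_{n,\la}$ and $\SECI_{n,\la}$ be the resulting unions over all $s$.

\begin{corollary}
If $|\la|\leq n$, then the $\bx^c$ with $c\in\cC_{n,\la}$ form a basis of $R_{n,\la}$, and
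\[
\Frobq(R_{n,\la})=\sum_{\varphi\in\ECI_{n,\la}}q^{\inv(\varphi)}\by^\varphi
=\sum_{\varphi\in\SECI_{n,\la}}q^{\inv(\varphi)}F_{n,\iDes(\rw(\varphi))}(\by).
\]
\end{corollary}

\begin{proof}
Fix $d$ and take $s>\max(d,\la'_1)$. The rings $R_{n,\la}$ and $R_{n,\la,s}$ agree in degree $d$, and the sets $\cC_{n,\la}$ and $\cC_{n,\la,s}$ have the same elements with sum $d$. By (I3), a filling that occupies a column beyond the first $s$ has $\inv>d$. So the degree $d$ part of each assertion is the degree $d$ part of Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}\label{sec:final}

The proof gives the monomial expansion of $\Frobq(R_{n,\la,s})$ for every admissible order. In particular, the symmetry of the sum over fillings, which is an input to the proof in \cite{Griffin}, is a consequence here.

The use of invariants matters for the leading term argument. In the coinvariant algebra with $n\geq2$, the sign representation is spanned by the antisymmetrization of the standard monomial $x_2x_3^2\cdots x_n^{n-1}$. Its leading monomial $x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ is not standard.

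The same argument applies to other rings. Let $I$ be a homogeneous $S_n$-stable ideal of finite codimension. By Lemma~\ref{lem:orbit}, the standard monomials whose exponents weakly decrease on the blocks of $\gamma$ always have independent orbit sums in $\bQ[\bx_n]/I$. Whenever their number equals the dimension of the $S_\gamma$-invariants, their degrees give the coefficient of $\by^\gamma$ in the graded Frobenius characteristic. It would be interesting to know which other point orbits have this property for all $\gamma$.

\end{document}
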